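\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fC}{\mathfrak C}\newcommand{\fD}{\mathfrak D}\newcommand{\fK}{\mathfrak K}
\newcommand{\tG}{\tilde G}\newcommand{\hG}{\hat G}\newcommand{\hT}{\hat T}
\newcommand{\dF}{\dot F}\newcommand{\dE}{\dot E}\newcommand{\dK}{\dot K}
\newcommand{\der}{\mathrm{der}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sr}{\mathrm{sr}}\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Lie}{Lie}
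\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{con}[lem]{Conclusion}
\numberwithin{equation}{subsection}

\begin{document}
\title[Base change and the stable Bernstein center]{Base change transfer of the stable Bernstein center over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a connected reductive group over a local function field $F$, and let $E/F$ be a cyclic extension. We prove that the spectral Bernstein center preserves the matching of stable orbital integrals under base change. This is the base change case of a conjecture of Haines, in positive characteristic. We also prove that matching at strongly regular elements forces matching at all semisimple elements. The base change fundamental lemma for principal series blocks follows, at every depth and at every semisimple element. No condition is imposed on $\operatorname{char}F>0$ or on ramification.
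\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main Results}
Let $F$ be a local field of characteristic $p>0$, let $E/F$ be a cyclic extension of degree $r\geq1$, and let $\theta$ generate $\Gal(E/F)$. Let $G$ be a connected reductive $F$-group with quasi-split inner form $G^*$. For $\delta\in G(E)$ put $N\delta=\delta\theta(\delta)\cdots\theta^{r-1}(\delta)$. Norms and stable orbital integrals are recalled in \S\ref{s:norm}. Functions $\phi\in C_c^\infty(G(E))$ and $f\in C_c^\infty(G^*(F))$ are \emph{associated at} a semisimple $\gamma\in G^*(F)$ if
\begin{equation}
SO_\gamma(f)=\begin{cases}SO_{\delta\theta}(\phi)&\text{when $\gamma$ is a norm of $\delta$,}\\0&\text{when $\gamma$ is not a norm.}\end{cases}
\end{equation}
They are \emph{associated} if this holds for every semisimple $\gamma$.

Suppose for a moment that $G$ and $E/F$ are unramified. Over $p$-adic fields, the base change fundamental lemma is due to Kottwitz \cite{K86a} for unit elements, to Clozel \cite{Clo} and Labesse \cite{Lab90} for spherical functions, and to Haines \cite{H09,H12} for centers of parahoric and depth-zero Hecke algebras. Li \cite{Li} treats principal series blocks of any depth when $p$ does not divide the order of the Weyl group. Over function fields, after work on $\mathrm{GL}_n$ such as \cite{Feng}, Bartling and Ito \cite{BI} proved the parahoric case and Jiang \cite{Jiang} the depth-zero case. Both results are confined to regular semisimple elements.

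These statements are instances of a conjecture of Haines \cite[Conjecture 6.2.3]{H14}: the stable Bernstein center should carry associated pairs to associated pairs. Scholze \cite{Sch} essentially proved this for $\mathrm{GL}_n$ over $p$-adic fields. For $E=F$ a $p$-adic field, Hansen \cite{Han} showed that the spectral Bernstein center preserves the vanishing of stable orbital integrals.

We prove the conjecture for base change over $F$. In place of the conjectural local Langlands correspondence we use the semisimple parameter $\sigma_\pi$ that Genestier--Lafforgue \cite{GL} and Fargues--Scholze \cite{FS} attach to an irreducible representation $\pi$. For a $\theta$-stable irreducible representation $\Pi$ of $G(E)$, let $I_\theta\neq0$ satisfy $I_\theta\Pi(g)=\Pi(\theta g)I_\theta$.

\begin{thm}\label{main}
Let $\zeta$ be any complex function on the set of $\hG$-conjugacy classes of semisimple parameters $W_E\to{}^LG$. Let $\phi,\phi'\in C_c^\infty(G(E))$ and $f,f'\in C_c^\infty(G^*(F))$ satisfy
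\begin{equation}\label{spec}
\tr\Pi(\phi')I_\theta=\zeta(\sigma_\Pi)\,\tr\Pi(\phi)I_\theta,\qquad \tr\pi(f')=\zeta(\sigma_\pi|_{W_E})\,\tr\pi(f)
\end{equation}
for all $\theta$-stable irreducible $\Pi$ and all irreducible $\pi$. If $\phi$ and $f$ are associated at the strongly regular elements, then $\phi'$ and $f'$ are associated at \textbf{every semisimple element}.
\end{thm}

Let $\cZ^{\rm spec}(G_E)=\cO(Z^1(W_E,\hG))^{\hG}$ be the spectral Bernstein center. Restriction of parameters defines $b:\cZ^{\rm spec}(G_E)\to\cZ^{\rm spec}(G^*)$. Taking $\zeta(\sigma)=z(\sigma)$ gives the conjecture.

\begin{cor}\label{haines}
If $\phi$ and $f$ are associated, then so are $z*\phi$ and $b(z)*f$, for every $z\in\cZ^{\rm spec}(G_E)$.
\end{cor}

Now let $G$ be quasi-split, with Borel subgroup $B=TU$. Write $T(E)_1$ and $T(F)_1$ for the maximal compact subgroups. Let $\chi_E$ be a $\theta$-invariant smooth character of $T(E)_1$, and let $\mathcal X$ be the finite set of characters $\chi$ of $T(F)_1$ with $\chi\circ N=\chi_E$. Let $(J_E,\rho_E)$ be a $\theta$-stable cover of $(T(E)_1,\chi_E)$ in the sense of \cite{BK}, and let $(J_\chi,\rho_\chi)$ be a cover of $(T(F)_1,\chi)$ for each $\chi\in\mathcal X$. Write $\cZ(G(E),\rho_E)$ and $\cZ(G(F),\rho_\chi)$ for the centers of their Hecke algebras. The base change homomorphism $b_\chi$ between them is defined as usual: $b_\chi\phi$ acts on $i_B^G(\xi)^{\rho_\chi}$ by the scalar through which $\phi$ acts on $i_{B}^{G}(\xi\circ N)^{\rho_E}$.

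\begin{thm}\label{FL}
For every $\phi\in\cZ(G(E),\rho_E)$, the functions $\phi$ and $\sum_{\chi\in\mathcal X}b_\chi\phi$ are associated.
\end{thm}

If $G$ and $E/F$ are unramified, then $\mathcal X$ has one element, and in depth zero the Iwahori subgroups provide covers. In that case we recover \cite[Theorem 1.2]{Jiang}, now at all semisimple elements. Proposition \ref{jacquet} is a version of Theorem \ref{FL} that does not require covers to exist.

\begin{cor}\label{level}
Let $G$ be quasi-split and $E/F$ unramified. Let $\mathcal J$ be a smooth affine $\cO_F$-model of $G$ with connected fibers. Then $z*e_{\mathcal J(\cO_E)}$ and $b(z)*e_{\mathcal J(\cO_F)}$ are associated for all $z\in\cZ^{\rm spec}(G_E)$. For unramified $G$, the fundamental lemmas for centers of parahoric and pro-$p$ Iwahori Hecke algebras hold at all semisimple elements.
\end{cor}

Here $e_J=\vol(J)^{-1}1_J$. We do not treat characteristic zero or endoscopic data other than base change, and we do not assert that every $\phi$ has an associated $f$.

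\subsection{Motivations}
The test functions expected in the Langlands--Kottwitz method have the form $z*e_J$ \cite{H14}. Stabilizing a point count requires their transfer, and elliptic elements need not be regular. For this reason the stabilization for shtukas sketched in \cite[\S1.2]{Jiang} has to assume that the matching extends to singular elements. Corollary \ref{level} supplies this extension, and allows principal congruence level as well.

\subsection{Outline of the paper}
Sections \ref{s:norm} and \ref{s:back} concern norms and parameters. In \S\ref{s:red} we reduce Theorem \ref{main} to strongly regular norms. The usual passage to singular elements relies on Shalika germs and their homogeneity, which are not available for all $p$. We show instead that a singular orbital integral is a \emph{$p$-adic} limit of regular ones. As far as we know, the idea of isolating a constant term $p$-adically goes back to Rogawski \cite{Rog}; we combine it with the Euler--Poincar\'e functions of \cite{K88}.

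In \S\S\ref{s:tf}--\ref{s:stab} we stabilize a simple trace formula, along the lines of \cite{Clo,Lab99,Jiang}. In \S\ref{s:proof} we cut the resulting identity into pieces, each belonging to a single global parameter, so that $\zeta$ is constant on each piece. This requires parameters with large image. The use of a Steinberg place and purity to produce monodromy is as in \cite{GHS}. In \S\ref{s:ps} we deduce Theorem \ref{FL} with the help of Labesse's elementary functions \cite{Lab90}.

\section{Norm Mapping and Orbital Integrals}\label{s:norm}
\subsection{Galois cohomology}
Let $k$ be a local or global function field with absolute Galois group $\Gamma_k$. For a connected reductive $k$-group $H$, put $\cA(k,H)=(\pi_1(H)_{\Gamma_k})_{\rm tors}$. We use the following facts.
\begin{enumerate}[(H1)]
\item If $H$ is semisimple and simply connected, then $H^1(k,H)=1$ \cite{BT,Har}, and $H$ has weak approximation when $k$ is global \cite{Pra}.
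\item For local $k$ there is a functorial bijection $H^1(k,H)\cong\cA(k,H)$. For global $k$, the image of $H^1(k,H)$ in $\bigoplus_vH^1(k_v,H)$ is the kernel of the sum map to $\cA(k,H)$ \cite{K86b,BoK}.
\item Let $k$ be global and let the finite Galois extension $K/k$ split the quasi-split inner form of $H$. Call a place \emph{full} if its decomposition group is $\Gal(K/k)$. If a full place exists, then $\ker^1(k,H)=1$. If a finite set $S$ omits a full place, then $H(k)$ is dense in $\prod_{v\in S}H(k_v)$. (By (H1) and a $z$-extension this reduces to Tate--Nakayama duality for tori; see \cite{BoK,BCT}.)
\item If a torus $S$ over a local field is anisotropic, then $H^2(k,S)=0$. If a torus $S$ over a global field is anisotropic at some place, then $\ker^2(k,S)=0$. This is also Tate--Nakayama duality.
\item For local $k$, the group $H$ has an elliptic maximal torus $T$ \cite{KP}. By (H2) the map $H^1(k,T)\to H^1(k,H)$ is onto. Applied to $H_\ad$, this shows that $T$ transfers to every inner form.
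\end{enumerate}

\begin{lem}\label{homog}
Let $X$ be a homogeneous space of a semisimple simply connected $k$-group, whose stabilizers are tori with canonical $k$-form $S$. Then $X(k)\neq\emptyset$ in each of the following cases:
\begin{enumerate}[(a)]
\item $k$ is local and $S$ is anisotropic;
\item $k$ is global, $S$ is anisotropic at a place $v$, and $X$ has local points away from $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $x\in X(k^s)$ and write $\tau(x)=xg_\tau$. The coboundary of $(g_\tau)$ defines a class in $H^2(k,S)$, which dies over any field where $X$ has a point. By (H4) this class is zero. So $(g_\tau)$ can be chosen to be a cocycle, and by (H1) it is a coboundary.
\end{proof}

\subsection{Definition of the norm}
In this section $E$ may be any cyclic \'etale $k$-algebra of degree $r$. Put $\tG=\Res_{E/k}G_E$, and use tildes likewise for other groups. Over $k^s$ we have $\tG=G^r$, with $\theta$ permuting the factors cyclically. Let $\psi:\tG\to G^*$ be one projection followed by the inner twisting. The ordinary theory on $G^*$ is the case $r=1$.

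Let $K/k$ be a finite Galois extension splitting $E$ and $G^*$. Choose a $z$-extension $1\to P\to G^\sharp\to G\to1$, where $G^\sharp_\der$ is simply connected and $P$ is a power of $\Res_{K/k}\mathbb G_m$. It twists to a $z$-extension of $G^*$. Rational points lift, and $N:\tilde P(k)\to P(k)$ is onto.

A semisimple $\gamma\in G^*(k)$ is a \emph{norm} of $\delta\in\tG(k)$ if there are rational lifts such that $\psi(N\delta^\sharp)$ is conjugate to $\gamma^\sharp$ over $k^s$; see \cite[\S5]{K82} and \cite[\S2]{Jiang}. Every lift of a norm is a norm. Let $I_\delta$ be the identity component of $\{g\in\tG:g^{-1}\delta\theta(g)=\delta\}$. Then $\psi$, followed by the conjugation just chosen, is an inner twisting $\omega:I_\delta\to I_\gamma$. Note that
\begin{equation}\label{power}
N(t\delta)=t^rN\delta\qquad(t\in I_\delta).
\end{equation}

Let $k$ be local. The set $\fD(I_\delta)=\ker[H^1(k,I_\delta)\to H^1(k,\tG)]$ indexes the $\tG(k)$-orbits on $(I_\delta\backslash\tG)(k)$. Each $y\in\fD(I_\delta)$ gives a stable conjugate $\delta_y$, and
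\[
TO_{\delta\theta}(\phi)=\int_{I_\delta(k)\backslash\tG(k)}\phi(g^{-1}\delta\theta(g))\,dg,\qquad SO_{\delta\theta}(\phi)=\sum_{y\in\fD(I_\delta)}e(I_{\delta_y})\,TO_{\delta_y\theta}(\phi).
\]
Here $e$ is the Kottwitz sign, and measures on inner forms are compatible \cite{K88}. This agrees with \cite[(4.1.1)]{Jiang}. The integrals converge because the orbits are closed. We choose all Haar measures so that compact open subgroups have rational volume.

\subsection{Strongly regular classes}\label{ss:sr}
Let $\fC=G^*/\!/G^*$, and let $\fC^\sr$ be its strongly regular locus. Sending $\delta$ to the class of $\psi(N\delta)$ is a $k$-morphism $\cN:\tG\to\fC$, smooth over $\fC^\sr$. For $c\in\fC^\sr(k)$, the fiber $X_c$ is homogeneous under $\theta$-conjugation, and its stabilizers are canonically identified with a $k$-torus $T_c$.

Suppose that $G_\der$ is simply connected, and put $D=G/G_\der$. If $d\in\tilde D(k)$ and $Nd$ is the image of $c$, then the fiber $X_{c,d}$ of $X_c$ over $d$ is homogeneous under $\tG_\der$. Its stabilizer is the torus $\ker(T_c\to D)$. In this case every $c$ is represented in $G^*(k)$ \cite[Theorem A.1.1]{HK}.

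For general $G$, passing to $G^\sharp$ shows that $c$ is the class of a norm exactly when $X_c(k)\neq\emptyset$. For local $k$, give the maximal compact subgroup of $T_c(k)$ volume $1$. Let $SO_c(\phi)$ be the sum of $TO_{\delta\theta}(\phi)$ over the orbits in $X_c(k)$. Then $\phi$ and $f$ are associated at the strongly regular elements if and only if $SO_c(\phi)=SO_c(f)$ for all $c\in\fC^\sr(k)$.

For $\delta$ with semisimple norm and a maximal torus $T\subset I_\delta$, put $\vartheta=\Int(\delta)\circ\theta$. The centralizer $\tilde T$ of $T$ in $\tG$ is a maximal torus. Over $k^s$ it is $T^r$, with $\vartheta$ permuting the factors, so $\tilde T^\vartheta=T$.

\begin{lem}\label{chart}
Let $k$ be local, $c\in\fC^\sr(k)$ and $X_c(k)\neq\emptyset$.
\begin{enumerate}[(a)]
\item For any $\phi$, the function $c'\mapsto SO_{c'}(\phi)$ is constant near $c$.
\item For every sufficiently small compact open neighborhood $V$ of $c$, there is a function $\phi$ supported in $\cN^{-1}(V)$ such that $SO_{c'}(\phi)=1_V(c')$ and $TO_{\delta\theta}(\phi)$ is constant for $\delta\in\cN^{-1}(V)$.
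\end{enumerate}
\end{lem}
\begin{proof}
Take $\delta\in X_c(k)$ and $T=I_\delta$. The restriction of $\cN$ to $\tilde T\delta$ is smooth at $\delta$, since the norm $\tilde T\to T$ is smooth. Choose an analytic section $c'\mapsto\delta(c')\in\tilde T(k)\delta$ over $V$. Every $\delta(c')$ has twisted centralizer $T$. The map
\[
(T\backslash\tG)(k)\times V\to\cN^{-1}(V),\qquad(g,c')\mapsto g^{-1}\delta(c')\theta(g),
\]
is bijective with bijective differential, so it is an equivariant homeomorphism. Both assertions follow, since $(T\backslash\tG)(k)$ has finitely many orbits.
\end{proof}

We call a function as in (b) \emph{stabilizing}, and \emph{elliptic} if $T_c$ is elliptic. Stabilizing functions on $\tG(k)$ and $G^*(k)$ with the same $V$ are associated at the strongly regular elements.

\subsection{Split algebras and unit elements}\label{ss:split}
Let $k$ be local. Write $E=E_0^s$ with $E_0$ a field and $\theta(x_1,\dots,x_s)=(x_2,\dots,x_s,\theta_0x_1)$. The map $(\delta_i)\mapsto\delta_1\cdots\delta_s$ identifies $\theta$-classes with $\theta_0$-classes. By a change of variables, $h_1\otimes\dots\otimes h_s$ and $h_1*\dots*h_s$ have the same twisted orbital integrals. In particular, if $E_0=k$ and $G=G^*$, they are associated. In that case the twisted trace of the first function on $\pi^{\otimes r}$ is the trace of the second on $\pi$.

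The next lemma is Kottwitz's \cite{K86a}. We include his argument, which works in any characteristic.

\begin{lem}\label{unit}
Let $G=G^*$, let $E/k$ be unramified, and let $\mathcal J$ be a smooth affine $\cO_k$-model of $G$ with connected fibers. Put $J=\mathcal J(\cO_k)$ and $J_E=\mathcal J(\cO_E)$. Then $e_{J_E}$ and $e_J$ are associated at the strongly regular elements.
\end{lem}
\begin{proof}
We may assume that $E$ is a field and $\theta=\Fr^j$. The number $SO_c(e_{J_E})$ is the sum of $\vol(I_\delta(k)\cap J_E)^{-1}$ over the $J_E$-orbits in $X_c(k)\cap J_E$, and similarly for $e_J$.

Let $\breve J$ be the group of points of $\mathcal J$ over the completed maximal unramified extension of $\cO_k$. Consider the $\breve J$-conjugacy classes of homomorphisms $\Z^2\to\breve J\rtimes\langle\Fr\rangle$ lifting $(m,n)\mapsto\Fr^{mr+nj}$. By Lang's theorem we may arrange that $(1,0)\mapsto\Fr^r$. Then $(0,1)\mapsto\delta\Fr^j$ with $\delta\in J_E$, and $(-j,r)\mapsto N\delta$. Alternatively, we may arrange that a fixed vector with $mr+nj=1$ maps to $\Fr$. Then $(-j,r)$ maps to some $\gamma\in J$.

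This gives a bijection between $\theta$-classes in $J_E$ and classes in $J$. Under it $\gamma=g^{-1}(N\delta)g$ for some $g\in\breve J$, and $g$ conjugates $I_\delta(k)\cap J_E$ to $I_\gamma(k)\cap J$. Hence the two sums agree.
\end{proof}

\section{Background}\label{s:back}
\subsection{Langlands parameters}
Fix a prime $\ell\neq p$ and an isomorphism $\bar\Q_\ell\cong\C$. We use the following results of V.~Lafforgue \cite{VLaf}, Genestier--Lafforgue \cite{GL}, Fargues--Scholze \cite{FS} and Li-Huerta \cite{LH}.

\begin{thm}\label{param}
Let $H$ be a connected reductive group over a local or global function field $k$.
\begin{enumerate}[(a)]
\item For local $k$, each irreducible representation $\pi$ of $H(k)$ has a semisimple parameter $\sigma_\pi:W_k\to{}^LH$. For tori it is the usual one. The map $\pi\mapsto\sigma_\pi$ is compatible with normalized parabolic induction, with twisting by characters, and with pullback along isomorphisms and $z$-extensions.
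\item For local $k$, there is a homomorphism from $\cZ^{\rm spec}(H)$ to the Bernstein center under which $z$ acts on $\pi$ by $z(\sigma_\pi)$.
\item For global $k$, let $\pi$ be a cuspidal automorphic representation that is trivial on a cocompact lattice in $Z_H(k)\backslash Z_H(\A_k)$. There is a continuous parameter $\sigma:\Gamma_k\to{}^LH(\bar\Q_\ell)$, defined over a finite extension of $\Q_\ell$ and unramified almost everywhere, whose image has reductive Zariski closure. For every place $v$, the semisimplification of $\sigma|_{W_{k_v}}$ is $\sigma_{\pi_v}$.
\end{enumerate}
\end{thm}

For tori, restriction of parameters corresponds to composition of characters with the norm.

\subsection{Principal series}
Let $H$ be quasi-split over a local field $k$, with minimal Levi subgroup $T$ and relative Weyl group $W(k)$. For a character $\xi$ of $T(k)$, let $\sigma_\xi$ be its parameter, viewed in ${}^LH$.

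\begin{lem}\label{toral}
The parameters $\sigma_\xi$ and $\sigma_{\xi'}$ are $\hat H$-conjugate if and only if $\xi'\in W(k)\xi$.
\end{lem}
\begin{proof}
The torus $S=(\hT^{\Gamma_k})^\circ$ has centralizer ${}^LT$ in ${}^LH$. It is therefore a maximal torus in the centralizer of either parameter. So a conjugating element can be chosen to normalize $S$, and hence ${}^LT$. Its image in the Weyl group is then Galois-fixed, that is, it lies in $W(k)$. Elements of $W(k)$ have Galois-fixed representatives \cite[6.2]{Bor}, and the lemma follows.
\end{proof}

\section{Reduction Steps}\label{s:red}
\subsection{Singular elements}
\begin{lem}\label{EP}
Let $H$ be a connected reductive $F$-group with anisotropic center. There is a $\Q$-valued $f_H\in C_c^\infty(H(F))$ such that $O_t(f_H)=\vol(T(F))^{-1}$ whenever $t$ is strongly regular in an anisotropic maximal torus $T$. The number $e(H)f_H(1)$ is nonzero, and it is the same for all inner forms of $H$ with compatible measures.
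\end{lem}
\begin{proof}
This is \cite[Theorems 1 and 2]{K88}. We recall the proof to show that the characteristic plays no role. Put $f_H=\sum_\tau(-1)^{\dim\tau}\vol(H(F)_\tau)^{-1}\mathrm{sgn}_\tau$. Here $\tau$ runs over the facets of the building modulo $H(F)$, and $\mathrm{sgn}_\tau$ is the orientation character of the stabilizer, extended by zero. The integral of $f_H(g^{-1}tg)$ over $H(F)$ is the Euler characteristic of the fixed set of $t$. That set is compact, convex and nonempty, so the integral is $1$.

Choose a $\Fr$-stable alcove over the maximal unramified extension. Let $V$ be the vector space of its extended apartment, $W_a$ its affine Weyl group, and $\mathcal I\subset H(F)$ its Iwahori subgroup. Let $W(X)$ be the rational function $\sum_{w\in W_a^{\Fr}}X^{\ell(w)}$. Serre's formula \cite[\S3]{Ser} is
\begin{equation}\label{serre}
\sum\nolimits_\tau(-1)^{\dim\tau}\vol(P_\tau)^{-1}=\vol(\mathcal I)^{-1}W(q)^{-1},
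\end{equation}
summed over the parahoric subgroups $P_\tau\supset\mathcal I$. This sum is $f_H(1)$ times the order of the image of the Kottwitz homomorphism, and that order depends only on the inner class. Up to nonzero factors depending only on the inner class, $\vol(\mathcal I)$ equals $\det(1-q^{-1}\Fr\,|\,V)$, and $W(q)^{-1}$ equals $\det(1-q\Fr\,|\,V)$ by \cite[Theorem 3.10]{St}. The second determinant divided by the first is $(-1)^{\dim V^{\Fr}}q^{\dim V}$. Finally, $\dim V^{\Fr}$ is the $F$-rank of $H$.
\end{proof}

Let $\delta\in G(E)$ have semisimple norm, and let $T$ be an elliptic maximal torus of $I=I_\delta$. Let $T^\natural$ be the set of $t\in T(F)$ for which $N(t\delta)$ is strongly regular. By \eqref{power} this is a nonempty Zariski open condition, so $T^\natural$ is dense in $T(F)$. For $t\in T^\natural$ we have $I_{t\delta}=T$.

\begin{prop}\label{limit}
There is $\nu\in\Q^\times$, depending only on $T$, on the inner class of $I$ and on their measures, such that for all $\Q$-valued $\phi\in C_c^\infty(G(E))$,
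\[
\lim_{t\to1,\ t\in T^\natural}SO_{t\delta\theta}(\phi)=\nu\cdot SO_{\delta\theta}(\phi)\quad\text{in }\Q_p.
\]
\end{prop}
\begin{proof}
\emph{Step 1: a $p$-adic series.} Let $J\subset G(E)$ be an open pro-$p$ subgroup such that $\phi$ is invariant under $\theta$-conjugation by $J$. Let $T_+$ be the maximal pro-$p$ subgroup of $T(F)$; it is open. For $t\in T_+$ consider
\[
S(t)=\sum_{g\in T(F)\backslash G(E)/J}\mu(g)\,\phi(g^{-1}t\delta\theta(g)),\qquad\mu(g)=\frac{\vol(J)}{\vol(T(F)\cap gJg^{-1})}.
\]
For $t\in T^\natural$ the sum is finite and equals $TO_{t\delta\theta}(\phi)$. We claim that it converges in $\Q_p$ uniformly on $T_+$, so that $S$ is continuous.

Up to a constant, $\mu(g)$ is the index $[T_+:T(F)\cap gJg^{-1}]$, which is a power of $p$. Fix $n$. It suffices to show that only finitely many double cosets have index at most $p^n$ and contribute for some $t\in T_+$. Choose $s\in T_+$ such that $s^{p^n}$ has centralizer $\tilde T$ in $\tG$; this is a nonempty Zariski open condition. The bound on the index gives $g^{-1}s^{p^n}g\in J$. The orbit of $s^{p^n}$ is closed, so $g=ao$ with $a\in\tilde T(F)$ and $o$ in a fixed compact set. Now
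\[
g^{-1}t\delta\theta(g)=o^{-1}\,t\,a^{-1}\vartheta(a)\,\delta\theta(o),
\]
so $a^{-1}\vartheta(a)$ is bounded. The map $a\mapsto a^{-1}\vartheta(a)$ is a closed immersion $T\backslash\tilde T\to\tilde T$. Hence $a$ is bounded modulo $T(F)$, and the claim follows.

\emph{Step 2: the value at $1$.} For an open pro-$p$ subgroup $J'\subset I(F)$ put
\[
\nu(T,I)=\sum_{i\in T(F)\backslash I(F)/J'}\frac{\vol(J')}{\vol(T(F)\cap iJ'i^{-1})}\in\Q_p.
\]
This converges by Step 1, applied to $I$ with $r=1$, $\delta=1$ and $\phi=1_{J'}$. Each term is the volume of a double coset in $T(F)\backslash I(F)$. Shrinking $J'$ divides each double coset into finitely many pieces, so the sum does not depend on $J'$. Group the terms of $S(1)$ according to the class $h\in I(F)\backslash G(E)/J$ of $g$, and take $J'=I(F)\cap hJh^{-1}$. This gives
\begin{equation}\label{lim1}
\lim_{t\to1}TO_{t\delta\theta}(\phi)=S(1)=\nu(T,I)\,TO_{\delta\theta}(\phi).
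\end{equation}

\emph{Step 3: the constant.} Let $A$ be the maximal split central torus of $I$. By Hilbert 90, $\nu(T,I)=\nu(T/A,I/A)$. Apply \eqref{lim1} to the group $I/A$ and the function $f_{I/A}$ of Lemma \ref{EP}. We obtain $\nu(T,I)f_{I/A}(1)=\vol((T/A)(F))^{-1}$. So $\nu_0=e(I)\nu(T,I)$ is a nonzero rational number that does not change under inner twisting of $I$.

\emph{Step 4: the stable sum.} Represent $y\in\fD(T)$ by $g\in\tG(F^s)$. Put $\delta_y=g^{-1}\delta\theta(g)$ and $t_y=g^{-1}tg$. Then $\Int(g^{-1}):I\to I_{\delta_y}$ is an inner twisting that is defined over $F$ on $T$. By Steps 2 and 3,
\[
SO_{t\delta\theta}(\phi)=\sum_{y\in\fD(T)}TO_{t_y\delta_y\theta}(\phi)\longrightarrow\nu_0\sum_{y\in\fD(T)}e(I_{\delta_y})\,TO_{\delta_y\theta}(\phi).
\]
The set $\fD(T)$ is the preimage of $\fD(I)$ under $H^1(F,T)\to H^1(F,I)$. By (H2) and (H5), this map is the surjective homomorphism $\cA(F,T)\to\cA(F,I)$. So $\nu$ is $\nu_0$ times the order of its kernel.
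\end{proof}

\begin{thm}\label{sing}
If $\phi$ and $f$ are associated at the strongly regular elements, then they are associated.
\end{thm}
\begin{proof}
Orbital integrals are finite $\Q$-linear combinations of values of the function. Composing with $\Q$-linear maps $\C\to\Q$, we may assume that $\phi$ and $f$ are $\Q$-valued.

Let $\gamma$ be a norm of $\delta$, and let $T\subset I_\delta$ be an elliptic maximal torus. By (H5) we may choose $\omega:I_\delta\to I_\gamma$ to be defined over $F$ on $T$. By \eqref{power}, $\omega(t)^r\gamma$ is a norm of $t\delta$. Hence $SO_{\omega(t)^r\gamma}(f)=SO_{t\delta\theta}(\phi)$ for $t\in T^\natural$. Let $t\to1$ and apply Proposition \ref{limit} on both sides. The two constants are equal, so $SO_\gamma(f)=SO_{\delta\theta}(\phi)$.

Now let $\gamma$ be a non-norm, and let $T\subset I_\gamma$ be an elliptic maximal torus. Suppose that $t^r\gamma$ is strongly regular and is a norm, for some $t\in T(F)$. Lift $t$ and $\gamma$ to the $z$-extension. Then $(t^\sharp)^r\gamma^\sharp$ is a norm of some $\delta^\sharp$, and $\omega$ is an $F$-isomorphism of tori. By \eqref{power}, $\gamma^\sharp$ is a norm of $\omega^{-1}(t^\sharp)^{-1}\delta^\sharp$, a contradiction. So $SO_{t^r\gamma}(f)=0$ whenever $t^r\gamma$ is strongly regular, and Proposition \ref{limit} gives $SO_\gamma(f)=0$.
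\end{proof}

Taking $\phi=0$ and $\gamma=1$ gives the following.

\begin{cor}\label{nonzero}
If $f(1)\neq0$, then $SO_c(f)\neq0$ for some $c\in\fC^\sr(F)$.
\end{cor}

\subsection{Vanishing at non-norms}
Let $\gamma\in G^*(F)$ be strongly regular with centralizer $T$. Let $M\subset G^*$ be the centralizer of the maximal split subtorus of $T$. Let $M^\sharp$ be its preimage in the $z$-extension, and put $D=M^\sharp/M^\sharp_\der$. The group $Q=D(F)/ND(E)$ is finite. Since $P(F)=NP(E)$, there is a natural homomorphism $\kappa:M(F)\to Q$. It is constant on strongly regular stable classes.

\begin{lem}\label{coset}
Let $\gamma_1\in M(F)$ be strongly regular in $G^*$, with $\kappa(\gamma_1)=\kappa(\gamma)$. If $\gamma_1$ is a norm, then so is $\gamma$.
\end{lem}
\begin{proof}
We may assume that $G=G^\sharp$. Let $\gamma_1$ be a norm of $\delta_1$, let $T_1\subset M$ be its centralizer, and put $\vartheta=\Int(\delta_1)\circ\theta$. Compose each of the $r$ projections of $\tG$ with the inner twisting and an inner automorphism, to get maps $\psi_i:\tG\to G^*$ with $\psi_i(N\delta_1)=\gamma_1$. These are unique up to $\Int(T_1)$. So, up to $\Int(T_1)$, they are permuted by $\Gamma_F$ and by $\vartheta$.

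It follows that $L=\bigcap_i\psi_i^{-1}(M)$ is a $\vartheta$-stable Levi subgroup of $\tG$ defined over $F$, and that $L/L_\der\cong\tilde D$ over $F$. It also follows that the $M$-class of $\psi_i(N(l\delta_1))$ is independent of $i$ and defines an $F$-morphism $L\to M/\!/M$. The image of this class in $D$ is $N(\bar l)\bar\gamma_1$, where bars denote images in $\tilde D$ and $D$.

Choose $d\in D(E)$ with $Nd=\bar\gamma\bar\gamma_1^{-1}$. Consider the variety of $l\in L$ that lie over $d$ and over the $M$-class of $\gamma$. As in \S\ref{ss:sr}, it is homogeneous under the simply connected group $L_\der$, with stabilizer the anisotropic torus $T\cap M_\der$. By Lemma \ref{homog} it has an $F$-point $l$. Then $\gamma$ is a norm of $l\delta_1$.
\end{proof}

\begin{lem}\label{twist}
Let $\eta$ be a character of $Q$ and $\tau$ an irreducible representation of $M(F)$. The parameters of $\tau$ and $\tau\otimes(\eta\circ\kappa)$ have $\hat M$-conjugate restrictions to $W_E$.
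\end{lem}
\begin{proof}
The parameter of $\eta$ is trivial on $W_E$. By Theorem \ref{param}(a), the two restrictions are conjugate by some $m\in\hat M^\sharp$. The image of $m$ in $\hat M^\sharp/\hat M=\hat P$ lies in $\hat P^{W_E}$. This group is connected because $P$ is induced, so $Z(\hat M^\sharp)^{W_E}$ maps onto it. Hence we can take $m\in\hat M$.
\end{proof}

\begin{prop}\label{nonnorm}
Suppose that, for all $G$ and $E/F$, the conclusion of Theorem \ref{main} holds at strongly regular norms. Then it holds at all strongly regular elements.
\end{prop}
\begin{proof}
Let $\gamma$ be a non-norm, and put $\Omega=\kappa^{-1}(\kappa(\gamma))$. Let $f_M$ be the normalized constant term of $f$ along a parabolic subgroup with Levi factor $M$. The trace of $f_M$ on $\tau$ is the trace of $f$ on the induced representation \cite{vD}. At elements of $M(F)$ that are strongly regular in $G^*$, the stable orbital integrals of $f_M$ and $f$ agree up to a nonzero factor. This follows from the descent formula and the injectivity of $H^1(F,M)\to H^1(F,G^*)$.

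Put $h=1_\Omega f_M$ and $h'=1_\Omega f'_M$. By Lemma \ref{coset}, no element of $\Omega$ that is strongly regular in $G^*$ is a norm. So the stable orbital integrals of $h$ vanish at such elements. By Lemma \ref{chart}(a) they vanish at all strongly regular elements of $M(F)$.

The function $1_\Omega$ is a linear combination of the characters $\eta\circ\kappa$. Therefore \eqref{spec}, Theorem \ref{param}(a) and Lemma \ref{twist} give
\[
\tr\tau(h')=\zeta(\sigma_\tau|_{W_E})\tr\tau(h)
\]
for all irreducible $\tau$. Apply the hypothesis to the quasi-split group $M$, the trivial extension $F/F$, and the pairs $(0,h)$ and $(0,h')$. In that setting every element is a norm. We get $SO_\gamma(h')=0$, and hence $SO_\gamma(f')=0$.
\end{proof}

\subsection{Summary of reduction steps}
Theorem \ref{sing} and Proposition \ref{nonnorm} give the following.

\begin{con}\label{concl}
To prove Theorem \ref{main}, it suffices to show that $SO_c(\phi')=SO_c(f')$ for all $c\in\fC^\sr(F)$ with $X_c(F)\neq\emptyset$.
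\end{con}

\section{The Simple Trace Formula}\label{s:tf}
\subsection{Setup}
Let $K/F$ be a finite Galois extension that contains $E$ and splits $G^*$. Put $\Gamma=\Gal(K/F)$ and $\Gamma'=\Gal(K/E)$. By Krasner's lemma, $K/F$ is a completion of a $\Gamma$-extension $K_1/F_1$ of global function fields. By weak approximation and Krasner's lemma, there is a finite separable field extension $\dF/F_1$ with $\dF\otimes_{F_1}F\cong F^3\times E$. Put $\dK=K_1\dF$ and $\dE=\dK^{\Gamma'}$.

Then $\dK/\dF$ has group $\Gamma$. It has three full places $v_0,v_1,v_2$ with completion $K/F$, and a place $u_0$ with decomposition group $\Gamma'$. Choose two more places $u_1,u_2$ that split completely in $\dK$. All three $u_i$ split completely in $\dE$.

The action of $\Gamma$ on the based root datum extends $G^*$ to a quasi-split $\dF$-group. Let $y\in\cA(F,G^*_\ad)$ be the class of $G$. By (H2) there is a global inner form with local class $y$ at $v_0$, $-y$ at $v_2$, and $0$ elsewhere. We keep the names $G^*$ and $G$ for these global groups. At $v\neq v_0,v_2$ we identify them by an isomorphism in the class of the inner twisting. By Lang's theorem this can be done integrally for almost all $v$. We write $\A$ for the adeles of $\dF$, and $\tG=\Res_{\dE/\dF}G$.

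Let $A$ and $A_1$ be the maximal $\dF$-split central tori of $G$ and $\tG$. Fix an idele $a$ of positive degree and put
\[
\Xi_1=\{\lambda(a):\lambda\in X_*(A_1)\},\qquad\Xi=\Xi_1^\theta=\{\lambda(a):\lambda\in X_*(A)\},\qquad\Xi'=\Xi\times\Xi_1^{1-\theta}.
\]
The group $\Xi'$ has finite index in $\Xi_1$, so it is a cocompact lattice in the sense of Theorem \ref{param}(c). Let $R$ be the regular representation on $L^2(\tG(\dF)\Xi'\backslash\tG(\A))$, and put $(I_\theta\varphi)(g)=\varphi(\theta^{-1}g)$.

\subsection{Proof of the Simple Trace Formula}
Call $\Phi=\bigotimes\phi_v\in C_c^\infty(\tG(\A))$ \emph{simple} if two conditions hold:
\begin{enumerate}[(1)]
\item $\phi_{v_1}$ is elliptic stabilizing;
\item $\phi_{u_1}$ acts by zero on all properly parabolically induced representations.
\end{enumerate}
For central $x$ put $\Phi^x(g)=\Phi(xg)$.

For $c\in\fC^\sr(\dF)$ and almost all $v$, the set $X_c(\cO_v)$ is a single $\tG(\cO_v)$-orbit, by the lemmas of Lang and Hensel. So only finitely many adelic orbits in $X_c(\A)$ meet the support of $\Phi$. Since $\ker^1(\dF,T_c)$ is finite, the same is true of rational orbits.

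\begin{prop}\label{TF}
If $\Phi$ is simple, then $R(\Phi)I_\theta$ has finite rank and cuspidal image, and
\begin{equation}\label{tf}
\tr R(\Phi)I_\theta=[\Xi_1:\Xi']\sum_{x\in\Xi}\sum_c\vol(T_c(\dF)\Xi\backslash T_c(\A))\sum_{\delta\in X_c(\dF)/\tG(\dF)}TO_{\delta\theta}(\Phi^x).
\end{equation}
Here $c$ runs over the elements of $\fC^\sr(\dF)$ that are elliptic at $v_1$. Only finitely many terms are nonzero. If $\deg a$ is large relative to the support of $\Phi$, then only $x=1$ contributes.
\end{prop}
\begin{proof}
By (2) the image is cuspidal. Cusp forms of a fixed level are supported on a fixed finite set of double cosets \cite[I.2.9]{MW}. So the operator has finite rank, and its trace is the integral over $\tG(\dF)\Xi'\backslash\tG(\A)$ of
\[
k(g)=\sum_{\delta\in\tG(\dF)}\sum_{x\in\Xi'}\Phi(g^{-1}x\delta\theta(g)).
\]
Let $k_0$ be the same sum with $\Xi$ in place of $\Xi'$. Then $k(g)=\sum_{z\in\Xi_1/\Xi}k_0(zg)$. Hence the trace is $[\Xi_1:\Xi']$ times the integral of $k_0$ over $\tG(\dF)\Xi\backslash\tG(\A)$.

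By (1), only those $\delta$ occur for which $c=\cN\delta$ is strongly regular and elliptic at $v_1$. For these the volume in \eqref{tf} is finite. For each rational character $\lambda$ of $G$, the product formula gives $|\lambda(\cN(x\delta))|=|\lambda(x)|^r$. This confines $x$ to a finite set, which is $\{1\}$ when $\deg a$ is large. For each $x$, the point $c$ lies in a compact subset of $\fC(\A)$, hence in a finite set. Grouping the $\delta$ into $\theta$-classes and unfolding gives \eqref{tf}. The same argument applied to $|\Phi|$ justifies the rearrangement.
\end{proof}

\section{Stabilization of the Twisted Trace Formula}\label{s:stab}
\subsection{Pre-Stabilization}
Let $c\in\fC^\sr(\dF)$ be elliptic at $v_1$, and put $T=T_c$. There are canonical maps $X_*(T)\to\pi_1(G)\to\pi_1(\tG)$. Define
\[
\fD_v=\ker[\cA(\dF_v,T)\to\cA(\dF_v,\tG)],\qquad\fK=\ker[\cA(\dF,T)\to\cA(\dF,\tG)].
\]
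Let $\fD\subset H^1(\dF,T)$ be the preimage of $\bigoplus_v\fD_v$. By (H2), if $X_c(\dF_v)$ is nonempty, its orbits form a $\fD_v$-torsor. By (H3) for $\tG$, if $X_c(\dF)$ is nonempty, its orbits form a $\fD$-torsor.

\begin{lem}\label{count}
\begin{enumerate}[(a)]
\item The map $\fD_{v_1}\to\fK$ is onto, and $|\cA(\dF,T)|/|\fK|$ is independent of $c$.
\item The map $\fD\to\bigoplus_v\fD_v$ has kernel $\ker^1(\dF,T)$, and its image is the kernel of the sum map to $\fK$. In particular $\fD\to\bigoplus_{v\neq v_1}\fD_v$ is onto.
\end{enumerate}
\end{lem}
\begin{proof}
Since $v_1$ is full, the local and global coinvariants of $\pi_1(G)$ agree, and likewise for $\pi_1(\tG)$. Consider the surjections
\[
X_*(T)_{\Gamma_{\dF_{v_1}}}\to X_*(T)_{\Gamma_{\dF}}\to\pi_1(G)_\Gamma.
\]
The composite has finite kernel, by ellipticity. So both maps have finite kernel, and both are onto on torsion subgroups. This shows that $\fD_{v_1}\to\fK$ is onto. It also shows that $|\cA(\dF,T)|/|\fK|$ is the order of the image of $\cA(\dF,G)$ in $\cA(\dF,\tG)$. Part (b) follows from (H2) and (a).
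\end{proof}

\begin{lem}\label{hasse}
If $X_c$ has points over every $\dF_v$, then it has a point over $\dF$.
\end{lem}
\begin{proof}
Use a $z$-extension split by $\dK$. Over $\fC^\sr$, the space $\fC^\sharp$ is a $P$-torsor, so $c$ lifts to a rational point $c^\sharp$. The variety $X_{c^\sharp}$ has local points, because $P(\dF_v)=N\tilde P(\dF_v)$. So we may assume that $G_\der$ is simply connected. Put $D=G/G_\der$.

Choose $\delta_v\in X_c(\dF_v)$, integral for almost all $v$. The fiber $Y$ of $N:\tilde D\to D$ over the image of $c$ is a torsor under a torus split by $\dK$, and it has local points. By (H3) it has a rational point. Apply Lemma \ref{count}(b) to the group $D$. It yields $d\in Y(\dF)$ that is $\theta$-conjugate to the image of $\delta_v$ for every $v\neq v_1$. By (H1), $\tG(\dF_v)\to\tilde D(\dF_v)$ is onto. So $X_{c,d}$ has local points away from $v_1$. Its stabilizer is anisotropic at $v_1$, and Lemma \ref{homog}(b) applies.
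\end{proof}

\subsection{End of Stabilization}
Put $m(c)=\vol(T_c(\dF)\Xi\backslash T_c(\A))\,|\ker^1(\dF,T_c)|/|\cA(\dF,T_c)|$, a positive number. Let $R^*$ be the regular representation on $L^2(G^*(\dF)\Xi^r\backslash G^*(\A))$, where $\Xi^r=\{x^r:x\in\Xi\}$.

\begin{prop}\label{stable}
There are constants $C,C^*>0$ such that, for all simple $\Phi=\bigotimes\phi_v$ on $\tG(\A)$ and all simple $\mathbf f=\bigotimes f_v$ on $G^*(\A)$,
\begin{equation}\label{st}
C\tr R(\Phi)I_\theta=\sum_{x\in\Xi}\sum_cm(c)\prod_vSO_{x_v^rc}(\phi_v),\qquad C^*\tr R^*(\mathbf f)=\sum_{x\in\Xi}\sum_cm(c)\prod_vSO_{x_v^rc}(f_v).
\end{equation}
\end{prop}
\begin{proof}
We claim that the innermost sum in \eqref{tf} equals
\[
|\ker^1(\dF,T_c)|\,|\fK|^{-1}\prod_vSO_c(\phi_v^{x}).
\]
If $X_c(\dF)$ is empty, both expressions vanish, by Lemma \ref{hasse}. Otherwise, the adelic twisted orbital integral is a finitely supported function on $\bigoplus\fD_v$. It is invariant under $\fD_{v_1}$, because $\phi_{v_1}$ is stabilizing. By Lemma \ref{count}(a), its sum over the kernel of $\bigoplus\fD_v\to\fK$ is $|\fK|^{-1}$ times its total sum. The claim now follows from Lemma \ref{count}(b).

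Since $SO_c(\phi_v^x)=SO_{x_v^rc}(\phi_v)$, Lemma \ref{count}(a) gives the first formula. The second is the case $r=1$, with the idele $a^r$ in place of $a$. Replacing $\Xi^r$ by $\Xi$ in the volume changes it only by the constant $[\Xi:\Xi^r]$.
\end{proof}

\section{Proof in the Strongly Regular Case}\label{s:proof}
\subsection{Auxiliary functions}\label{ss:aux}
We choose functions $f_{u_i}$ on $G^*(\dF_{u_i})$ with $f_{u_i}(1)\neq0$.

\emph{The place $u_0$.} Here $\dF_{u_0}=E$. Let $T$ be a minimal Levi subgroup of $G^*_E$. For a smooth character $\chi$ of $T(E)_1$ and an absolute root $\alpha$, let $\chi_\alpha$ be the character $\chi\circ N_{K/E}\circ\alpha^\vee$ of $1+\mathfrak p_K$. Choose $\chi$ so that \emph{the $\chi_\alpha$ are nontrivial and pairwise distinct}.

This is possible. For a nonzero cocharacter $\lambda$, the homomorphism $N_{K/E}\circ\lambda:\Res_{K/E}\mathbb G_m\to T$ is nontrivial, so the image of the Zariski dense subgroup $1+\mathfrak p_K$ is infinite. Thus $\chi$ has to avoid finitely many subgroups of infinite index in the dual of $T(E)_1$. By B.~H.~Neumann's lemma, such subgroups do not cover a group.

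Let $f_{u_0}$ be the component of $e_J$ in the Bernstein block of $(T,\chi)$, for $J$ small. It is a nonzero self-adjoint idempotent, so $f_{u_0}(1)>0$.

\emph{The place $u_1$.} Here $G^*$ is split. Taking the residue field large, we get depth-zero supercuspidal representations from Deligne--Lusztig theory. Let $f_{u_1}$ be a nonzero self-adjoint idempotent in a supercuspidal block.

\emph{The place $u_2$.} Put $f_{u_2}=\sum_\tau(-1)^{\dim\tau}e_{P_\tau}$, summed as in \eqref{serre}; that formula shows $f_{u_2}(1)\neq0$. Write $H=G^*(\dF_{u_2})$, and let $H^0$ be the subgroup generated by the parahoric subgroups. The chain complex of the building is a projective resolution of the trivial $H^0$-module. Hence
\[
\tr\pi(f_{u_2})=\sum_i(-1)^i\dim\operatorname{Ext}^i_H(\C[H/H^0],\pi).
\]
The module $\C[H/H^0]$ is finite over the Bernstein center. So if this trace is nonzero, $\pi$ has the same cuspidal support as a character of $H/H^0$.

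On $\tG(\dF_{u_i})=G^*(\dF_{u_i})^r$ put $\phi_{u_1}=f_{u_1}^{\otimes r}$. For $i=0,2$ put $\phi_{u_i}=f_{u_i}\otimes e_J\otimes\dots\otimes e_J$, with $J$ small. By \S\ref{ss:split}, $\phi_{u_i}$ and $f_{u_i}$ are associated.

\subsection{Rigidity of global parameters}
By a \emph{form} we mean a cuspidal constituent $\Pi$ of $R$ or $\pi$ of $R^*$. Each form has a global parameter $\Gamma_{\dE}\to\hG\rtimes\Gamma'$, chosen as in Theorem \ref{param}(c); for $\pi$ we restrict from $\Gamma_{\dF}$. Suppose that $\tilde u$ is a place of $\dE$ over a place $u\neq v_0,v_2$ that splits completely. Then a form has a component at $\tilde u$, namely $\Pi_{\tilde u}$ or $\pi_u$, which is a representation of $G^*(\dF_u)$.

Call a form \emph{marked} if its components over $u_0$ lie in the block of $(T,\chi)$, and its components over $u_2$ have the cuspidal support of a character.

\begin{lem}\label{big}
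Let $\sigma$ be the parameter of a marked form. The Zariski closure of its image contains $\hG_\der$.
\end{lem}
\begin{proof}
A component over $u_0$ has cuspidal support $(T,\xi)$ with $\xi$ extending $\chi$. This component is unitary, so $\bar\xi^{-1}=w\xi$ for some $w\in W(E)$. Then $w$ fixes $\chi$. As the $\chi_\alpha$ are distinct, $w=1$. Thus $\xi$ is unitary.

Let $H$ be the identity component of the Zariski closure of $\sigma(\Gamma_{\dK})$ in $\hG_\ad$. It is reductive, so $V=\Lie\hG_\ad$ is a semisimple representation of $\Gamma_{\dK}$. By \cite[Th\'eor\`eme VII.6]{LLaf} and \cite[1.3.4]{Del}, each irreducible summand of $V$ is pure of some real weight, with respect to our isomorphism $\bar\Q_\ell\cong\C$. Its determinant is unitary at the places over $u_0$, because $\xi$ is unitary. So all the weights are $0$.

At a place over $u_2$, let $\mathsf n\in\Lie H$ be the logarithm of unipotent monodromy. By \cite[1.8.4]{Del}, the $j$-th graded piece $\mathrm{Gr}_j$ of the monodromy filtration of $V$ has weight $j$. By Theorem \ref{param}(a) and (c), the Frobenius eigenvalues on $V$ are $q^{\mathrm{ht}(\beta)}$, one for each root $\beta$ of $\hG$, together with $1$ repeated $\operatorname{rank}\hG_\ad$ times. Hence
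\[
\dim\ker(\ad\,\mathsf n)=\dim\mathrm{Gr}_0+\dim\mathrm{Gr}_1=\operatorname{rank}\hG_\ad,
\]
so $\mathsf n$ is regular nilpotent.

At a place of $\dK$ over $u_0$, wild inertia has finite image, so semisimplification does not affect it. After conjugation, it acts trivially on $\Lie\hT_\ad$ and by the characters $\chi_\alpha$ on the root lines. These characters are distinct and nontrivial, and $\Lie H$ is stable under wild inertia. Therefore $\hT_\ad$ normalizes $H$.

The group $H\hT_\ad$ is connected reductive of maximal rank, and it contains a regular unipotent element. A proper such subgroup of an adjoint group has nontrivial center, since its roots span a proper sublattice. But a regular unipotent element of $\hG_\ad$ commutes with no nontrivial semisimple element. So $H\hT_\ad=\hG_\ad$. Then $H$ is normal with commutative quotient, so $H=\hG_\ad$. Taking commutators gives the lemma.
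\end{proof}

\begin{prop}\label{rigid}
Suppose that two marked forms have the same cuspidal support at the places over $u_0$, and at the places over almost all $u$ that split completely in $\dE$. Then their parameters $\sigma_1,\sigma_2$ are $\hG$-conjugate.
\end{prop}
\begin{proof}
By the Chebotarev theorem over $\dF$, the Frobenius elements at the given places are dense in $\Gamma_{\dE}$. Let $\mathcal H$ be the Zariski closure of the image of $(\sigma_1,\sigma_2)$, and let $H_1,H_2$ be its projections. For $(h_1,h_2)\in\mathcal H$, the elements $h_1$ and $h_2$ then have the same image in $(\hG\rtimes\Gamma')/\!/\hG$.

The elements $h$ with $(1,h)\in\mathcal H$ are thus unipotent. They form a normal subgroup of the reductive group $H_2$, so they are trivial. By symmetry, $\mathcal H$ is the graph of an isomorphism $\beta:H_1\to H_2$. By Lemma \ref{big}, $\beta$ restricts to an automorphism of $\hG_\der$. This automorphism fixes every semisimple class, so it is inner. After conjugating $\sigma_2$, we may assume that it is the identity. Then $\sigma_2=\epsilon\sigma_1$ for a cocycle $\epsilon$ with values in $Z(\hG)$.

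For $g\in\Gamma_{\dK}$, choose $y\in\hG_\der$ such that $y\sigma_1(g)$ has strongly regular image in $\hG_\ad$. This element is conjugate to $\beta(y\sigma_1(g))=\epsilon(g)y\sigma_1(g)$, which forces $\epsilon(g)=1$. So $\epsilon$ factors through $\Gamma'$.

Now work at a place over $u_0$, where the decomposition group is all of $\Gamma'$. The cocycle $\epsilon$ defines a character $\eta$ of $T(E)$ with $\eta\circ N_{K/E}=1$. By hypothesis $\sigma_{\eta\xi}$ is conjugate to $\sigma_\xi$. Lemma \ref{toral} gives $\eta\xi=w\xi$ for some $w\in W(E)$. Composing with $N_{K/E}\circ\alpha^\vee$ gives $\chi_\alpha=\chi_{w^{-1}\alpha}$ for all $\alpha$. So $w=1$ and $\eta=1$.

Hence $\epsilon$ is the coboundary of some $t\in\hT$. The image of $t$ in $\hT_\ad$ lies in $\hT_\ad^{\Gamma'}$. That group is connected, because $\Gamma'$ permutes the simple roots, so $\hT^{\Gamma'}$ maps onto it. We may therefore take $t\in Z(\hG)$, and then $t$ conjugates $\sigma_1$ to $\sigma_2$.
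\end{proof}

\subsection{End of Proof}
We verify the condition in Conclusion \ref{concl}. Let $c_0\in\fC^\sr(F)$ with $X_{c_0}(F)\neq\emptyset$.

\emph{Step 1: test functions.} By (H3), applied with the omitted place $v_2$, there is $\delta\in\tG(\dF)$ whose class $c=\cN\delta$ is strongly regular and has these properties:
\begin{itemize}
\item at $v_0$, we have $SO_c(\phi')=SO_{c_0}(\phi')$ and $SO_c(f')=SO_{c_0}(f')$;
\item at $v_1$, the class $c$ is elliptic;
\item $SO_c(f_{u_i})\neq0$ for $i=0,1,2$.
\end{itemize}
Indeed, each condition holds on a nonempty open set, by Lemma \ref{chart}(a), by (H5) and by Corollary \ref{nonzero}.

Let $S$ be a finite set containing the $v_i$ and the $u_i$, outside which all data are unramified and $\delta$ is integral. For $v\notin S$, let $\phi_v$ and $f_v$ be the unit elements of the spherical Hecke algebras. At the $u_i$, use the functions of \S\ref{ss:aux}. At the remaining $v\in S\setminus\{v_0\}$, use stabilizing functions attached to a common neighborhood of $c$. By Lemma \ref{unit} and \S\ref{ss:sr}, for all $v\neq v_0$ the functions $\phi_v$ and $f_v$ are associated, and $SO_c(\phi_v)\neq0$.

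Placing $\phi,\phi',f,f'$ at $v_0$ gives simple functions $\Phi,\Phi',\mathbf f,\mathbf f'$. Take $\deg a$ so large that only $x=1$ contributes to \eqref{st} for $\Phi'$ and $\mathbf f'$. Finitely many classes then occur. Shrink the supports at $v_1$ until only $c$ remains. It now suffices to prove
\begin{equation}\label{goal}
C\tr R(\Phi')I_\theta=C^*\tr R^*(\mathbf f').
\end{equation}

\emph{Step 2: separating the spectrum.} Let $\Sigma$ be the set of places of $\dE$ that lie over $u_0$, or over a completely split place outside $S$. Let $\mathcal R$ be the tensor product of the Bernstein centers at the places of $\Sigma$. An element of the factor at $\tilde u\mid u$ acts on $f_u$, and on the $\tilde u$-factor of $\phi_u$. It is central for convolution, so by \S\ref{ss:split} it preserves association. Proposition \ref{stable} therefore gives
\[
C\tr R(z*\Phi)I_\theta=C^*\tr R^*(z*\mathbf f)\qquad(z\in\mathcal R).
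\]

The algebra $\mathcal R$ acts on each form through a character, $\lambda_\Pi$ or $\lambda_\pi$. Let $J_\Pi(\Phi)$ and $J_\pi(\mathbf f)$ be the contributions of the isotypic components to the two traces; we have $J_\Pi=0$ unless $\Pi$ is $\theta$-stable. The action of $\mathcal R$ preserves the level, so only finitely many forms occur. By linear independence of characters, for each character $\lambda$ of $\mathcal R$,
\begin{equation}\label{piece}
C\sum_{\lambda_\Pi=\lambda}J_\Pi(\Phi)=C^*\sum_{\lambda_\pi=\lambda}J_\pi(\mathbf f).
\end{equation}

\emph{Step 3: multiplying by $\zeta$.} Each $J_\Pi$ and $J_\pi$ is a multiple of a product of local traces. So \eqref{spec} gives
\[
J_\Pi(\Phi')=\zeta(\sigma_{\Pi_{v_0}})J_\Pi(\Phi),\qquad J_\pi(\mathbf f')=\zeta(\sigma_{\pi_{v_0}}|_{W_E})J_\pi(\mathbf f).
\]
By \S\S\ref{ss:split} and \ref{ss:aux}, every form with a nonzero term in \eqref{piece} is marked. By Proposition \ref{rigid}, these forms have conjugate global parameters. By Theorem \ref{param}(c), their parameters at $v_0$ agree on $W_E$. So $\zeta$ takes a single value $\zeta_\lambda$ on them. Multiplying \eqref{piece} by $\zeta_\lambda$ and summing over $\lambda$ gives \eqref{goal}. This proves Theorem \ref{main}, and with it Corollary \ref{haines}.\qed

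\section{The Fundamental Lemma for Principal Series}\label{s:ps}
In this section $G=G^*$ is a quasi-split group over the local field $F$, with Borel subgroup $B=TU$.

\subsection{Base change homomorphism}
Let $z$ be a $W(E)$-invariant function on the characters of $T(E)$ that is regular on each component. Put $bz(\xi)=z(\xi\circ N)$. We view $z$ and $bz$ as elements of the Bernstein centers of $G(E)$ and $G(F)$ that vanish outside the principal series blocks.

\begin{lem}\label{mult}
Let $\phi$ and $f$ be associated, and suppose that their (twisted) traces vanish outside the principal series blocks. Then $z*\phi$ and $bz*f$ are associated.
\end{lem}
\begin{proof}
Put $\zeta(\sigma_{\xi'})=z(\xi')$ for characters $\xi'$ of $T(E)$, and $\zeta=0$ on all other parameters. This is well defined by Lemma \ref{toral}. Since $\sigma_\xi|_{W_E}=\sigma_{\xi\circ N}$, the relations \eqref{spec} hold, and Theorem \ref{main} applies.
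\end{proof}

\subsection{Elementary functions and their traces}
For $h\in C_c^\infty(T(E))$, let $N_*h\in C_c^\infty(T(F))$ be the pushforward of $h$ as a measure. Then
\begin{equation}\label{torus}
SO^T_\gamma(h)=(N_*h)(\gamma).
\end{equation}
Indeed, both sides integrate $h$ over $N^{-1}(\gamma)$. The two measures on $T^1=\ker N$ come from the exact sequences $T\to\tilde T\to T^1$ and $T^1\to\tilde T\to T$, with maps $1-\theta$ and $N$. They agree, because both sequences are exact on character lattices and so give the same invariant top form up to sign.

Write $\Pi_U$ and $\pi_U$ for normalized Jacquet modules. We say that $(\phi,f)$ \emph{represents} $h$ if, for all $\theta$-stable irreducible $\Pi$ and all irreducible $\pi$,
\[
\tr\Pi(\phi)I_\theta=\tr\Pi_U(h)I_\theta,\qquad\tr\pi(f)=\tr\pi_U(N_*h).
\]
Let $[t]$ denote the point mass at $t$. The next lemma adapts the computations of Casselman \cite{Cas} and Labesse \cite{Lab90}.

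\begin{lem}\label{elem}
Fix $h$. Let $t\in T(F)$ be such that $|\alpha(t)|$ is sufficiently small for all positive roots $\alpha$. Then for each $n\geq1$, the function $[t^n]*h$ is represented by an associated pair.
\end{lem}
\begin{proof}
Choose a $\theta$-stable compact open subgroup $J=J^-J^0J^+$ of $G(E)$ with an Iwahori decomposition, such that $h$ is $J^0$-invariant. Then $[t^n]*h$ is a combination of functions $h_u=\vol(J^0)^{-1}1_{J^0u}$. By the choice of $t$, each such $u$ is strictly dominant, meaning that $|\alpha(u)|<1$ for all $\alpha>0$. Moreover $uJ^+u^{-1}\subset J^+$ and $u^{-1}J^-u\subset J^-$. Let $\delta_B$ be the modulus character of $B(E)$, so that $[JuJ:J]=\delta_B(u)^{-1}$. Put
\[
\phi_u=\delta_B(u)^{1/2}\vol(J)^{-1}1_{JuJ}.
\]

\emph{Traces.} The operator $\Pi(\phi_u)I_\theta$ on $\Pi^J$ is $\delta_B(u)^{-1/2}\Pi(e_J)\Pi(u)I_\theta$. By Jacquet's lemma, $\Pi^J\to\Pi_U^{J^0}$ is onto, and it intertwines this operator with $\Pi_U(u)I_\theta$. The $i$-th power of the operator is a scalar multiple of $\Pi(e_{J^+})(\Pi(u)I_\theta)^i$. For large $i$ this kills the kernel of the projection, because the groups $(u\theta)^{-i}J^+(u\theta)^i$ exhaust $U(E)$. So $\tr\Pi(\phi_u)I_\theta=\tr\Pi_U(h_u)I_\theta$.

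\emph{Orbital integrals.} Consider the map
\[
J^0\backslash(J\times J^0u)\to JuJ,\qquad(j,m)\mapsto j^{-1}m\theta(j).
\]
An element that conjugates one strictly dominant norm to another lies in $T$, so the map is injective. Its Jacobian is $|\det(1-\mathrm{Ad}(m)\theta)|_F$, computed on $\Lie\tG/\Lie\tilde T$, and this equals $\delta_B(u)^{-1}$. The image is therefore compact open of full volume, so the map is bijective.

Thus every orbit that meets $JuJ$ contains a strictly dominant $\delta\in T(E)$. For such $\delta$, we have $g^{-1}\delta\theta(g)\in JuJ$ exactly when $g\in sJ$ for some $s\in T(E)$ with $s^{-1}\delta\theta(s)\in J^0u$. Hence $TO_{\delta\theta}(\phi_u)=\delta_B(\delta)^{1/2}TO^T_{\delta\theta}(h_u)$.

Let $\phi$ be the combination of the $\phi_u$ that corresponds to $[t^n]*h$. By \eqref{torus},
\[
SO_c(\phi)=\delta_{B(F)}(\gamma)^{1/2}\,N_*([t^n]*h)(\gamma)
\]
if $c$ contains a strictly dominant $\gamma\in T(F)$, and $SO_c(\phi)=0$ for all other $c\in\fC^\sr(F)$. The same construction with $r=1$, applied to $N_*([t^n]*h)=[t^{rn}]*N_*h$, gives a function $f$ with the required traces and the same stable orbital integrals. Theorem \ref{sing} completes the proof.
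\end{proof}

\subsection{End of Proof}
\begin{prop}\label{jacquet}
Every $h\in C_c^\infty(T(E))$ is represented by some pair $(\phi,f)$, and every such pair is associated.
\end{prop}
\begin{proof}
Take $t$ as in Lemma \ref{elem}, and let $(\phi_n,f_n)$ be an associated pair representing $[t^n]*h$. In $\C[T(E)]$ we have $\prod_{w\in W(E)}(1-[wt]^{-1}[t])=0$. Expanding gives a finite sum
\[
1=\sum_{n\geq1}z_n[t^n],
\]
where the $z_n$ are symmetric functions of the $[wt]^{-1}$. They are invariant under $W(E)$ and $\theta$.

Each $z_n$ commutes with $I_\theta$ on $\Pi_U$ and has a single eigenvalue there, namely its value on the cuspidal support of $\Pi$. The same holds for $N_*z_n$ on $\pi_U$. So the pair $(\sum z_n*\phi_n,\sum bz_n*f_n)$ represents $h$. It is associated by Lemma \ref{mult}. Any other pair representing $h$ has the same traces, so it is associated by Theorem \ref{main} with $\zeta=1$.
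\end{proof}

\begin{proof}[Proof of Theorem \ref{FL}]
Write $e_{\rho}$ for the idempotent attached to a character $\rho$ of a compact open subgroup. By \cite[Theorem 7.9]{BK}, the projections $\Pi^{\rho_E}\to\Pi_U^{\chi_E}$ and $\pi^{\rho_\chi}\to\pi_U^{\chi}$ are bijective. The first commutes with $I_\theta$. Also $N_*e_{\chi_E}=\sum_{\chi\in\mathcal X}e_\chi$. Hence the pair $(e_{\rho_E},\sum_\chi e_{\rho_\chi})$ represents $e_{\chi_E}$, and it is associated by Proposition \ref{jacquet}.

The covers are types for principal series blocks \cite[Theorem 8.3]{BK}. So $\phi=z*e_{\rho_E}$ for some $z$ as in Lemma \ref{mult}, and $b_\chi\phi=bz*e_{\rho_\chi}$. That lemma gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{level}]
The first assertion follows from Lemma \ref{unit} and Theorem \ref{main}. For the second, let $J$ be a parahoric or pro-$p$ Iwahori subgroup; it comes from a model $\mathcal J$ as in Lemma \ref{unit}. Irreducible representations with $J$-fixed vectors lie in principal series blocks. The central elements over $E$ have the form $z*e_{J_E}$, with base change $bz*e_J$ \cite{H09,H12}. Now apply Lemma \ref{unit}, Theorem \ref{sing} and Lemma \ref{mult}.
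\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BI} S. Bartling, K. Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.
\bibitem{Bor} A. Borel, \emph{Automorphic $L$-functions}, Proc. Sympos. Pure Math. 33, part 2 (1979).
\bibitem{BCT} M. Borovoi, J.-L. Colliot-Th\'el\`ene, \emph{The defect of weak approximation for a reductive group over a global field}, arXiv:2406.08017.
\bibitem{BoK} M. Borovoi, T. Kaletha, \emph{Galois cohomology of reductive groups over global fields}, with an appendix by V. Hinich, arXiv:2303.04120.
\bibitem{BT} F. Bruhat, J. Tits, \emph{Groupes alg\'ebriques sur un corps local III}, J. Fac. Sci. Univ. Tokyo 34 (1987).
\bibitem{BK} C. Bushnell, P. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998).
\bibitem{Cas} W. Casselman, \emph{Characters and Jacquet modules}, Math. Ann. 230 (1977).
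\bibitem{Clo} L. Clozel, \emph{The fundamental lemma for stable base change}, Duke Math. J. 61 (1990).
\bibitem{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{vD} G. van Dijk, \emph{Computation of certain induced characters of $p$-adic groups}, Math. Ann. 199 (1972).
\bibitem{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{Feng} T. Feng, \emph{Nearby cycles of parahoric shtukas, and a fundamental lemma for base change}, Selecta Math. 26 (2020).
\bibitem{GHS} W. T. Gan, M. Harris, W. Sawin, \emph{Local parameters of supercuspidal representations}, Forum Math. Pi 12 (2024).
\bibitem{GL} A. Genestier, V. Lafforgue, \emph{Chtoucas restreints pour les groupes r\'eductifs et param\'etrisation de Langlands locale}, arXiv:1709.00978.
\bibitem{H09} T. Haines, \emph{The base change fundamental lemma for central elements in parahoric Hecke algebras}, Duke Math. J. 149 (2009).
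\bibitem{H12} T. Haines, \emph{Base change for Bernstein centers of depth zero principal series blocks}, Ann. Sci. \'ENS 45 (2012).
\bibitem{H14} T. Haines, \emph{The stable Bernstein center and test functions for Shimura varieties}, arXiv:1304.6293.
\bibitem{HK} P. Hamacher, W. Kim, \emph{On $G$-isoshtukas over function fields}, Selecta Math. 27 (2021).
\bibitem{Han} D. Hansen, \emph{Excursion operators and the stable Bernstein center}, preprint (2026).
\bibitem{Har} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. Reine Angew. Math. 274/275 (1975).
\bibitem{Jiang} W. Jiang, \emph{Base change fundamental lemma for central elements in depth-zero Hecke algebras over local function fields}, arXiv:2607.10073.
\bibitem{KP} T. Kaletha, G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge Univ. Press (2023).
\bibitem{K82} R. Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. 49 (1982).
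\bibitem{K86a} R. Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. 60 (1986).
\bibitem{K86b} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).
\bibitem{K88} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988).
\bibitem{Lab90} J.-P. Labesse, \emph{Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. 61 (1990).
\bibitem{Lab99} J.-P. Labesse, \emph{Cohomologie, stabilisation et changement de base}, Ast\'erisque 257 (1999).
\bibitem{LLaf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
\bibitem{VLaf} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).
\bibitem{Li} S. Li, \emph{Base change fundamental lemma for Bernstein centers of principal series blocks}, arXiv:2602.12336.
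\bibitem{LH} S. D. Li-Huerta, \emph{Local-global compatibility over function fields}, arXiv:2301.09711.
\bibitem{MW} C. M\oe glin, J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press (1995).
\bibitem{Pra} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977).
\bibitem{Rog} J. Rogawski, \emph{An application of the building to orbital integrals}, Compositio Math. 42 (1980), 417--423.
\bibitem{Sch} P. Scholze, \emph{The local Langlands correspondence for $\mathrm{GL}_n$ over $p$-adic fields}, Invent. Math. 192 (2013).
\bibitem{Ser} J.-P. Serre, \emph{Cohomologie des groupes discrets}, Ann. of Math. Studies 70 (1971).
\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\end{thebibliography}
\end{document}
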